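# Identification of partially measured dynamical networks: how rich must the excitation be?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graph conditions for the identifiability of a dynamical network presuppose an excitation rich enough to reveal the whole transfer matrix from the excited to the measured nodes. This paper determines how much excitation is needed. We consider a network of known topology whose modules are strictly proper and of known orders, with arbitrary sets of excited and measured nodes. We give a necessary and sufficient graph condition for a sum of $M$ sinusoids to yield a generically nonsingular information matrix, provided the modules leaving unmeasured nodes have order at least two. The condition compares the total order of the modules entering each set of nodes with the number of nodes through which that set can be observed. One maximum flow computation checks it. The minimal $M$ does not depend on where the excitation is applied, as long as two elementary requirements are met. One more sinusoid determines the whole transfer matrix. We also obtain the exact rank of the information matrix, a test for individual modules, and a sensor selection algorithm with a logarithmic guarantee.

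## I. Introduction

The identification of a dynamical network raises two questions. The first is *identifiability*: does the transfer matrix from the excited to the measured nodes determine the modules? The second is *informativity*: which signals produce data from which the modules can be estimated?

Bazanella, Gevers, Hendrickx and Parraga [1], [2] answered the first question for fully excited networks. The modules are generically identifiable exactly when the out-neighbors of each node are joined to measured nodes by vertex-disjoint paths. They set the second question aside by applying an independent, arbitrarily rich signal at every node. Later work allows partial excitation and provides necessary conditions, sufficient conditions and algebraic tests [3]–[6]. Local and global identifiability can then differ [7]. These works also take the transfer matrix as given.

For a single-input single-output system, Gevers, Bazanella, Bombois and Mišković [8] found the exact richness that makes the information matrix nonsingular. For networks, sufficient richness conditions for one module are given in [9]. For the modules entering one node, with all their inputs measured, [10] gives a sufficient topological condition and a necessary and sufficient rank test. The graph condition of [11] allows partial measurement, but it is only sufficient and requires an input spectrum that is positive definite at almost all frequencies. We know of no earlier exact graph condition for the richness required by a partially measured network.

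We address the following questions.

1. How many sinusoids are needed to estimate all the modules from given sensors?
2. Does this number depend on where they are applied?
3. If there are too few, how much information is lost, and which modules are affected?
4. If the number of sinusoids is fixed, which nodes should be measured?

Section II states the problem and Section III gives examples. Section IV derives three obstructions. Section V shows that there are no others, which answers questions 1 and 2. Section VI treats questions 3 and 4, and Section VII lists what remains open. The longer proofs are in the Appendix.

## II. Statement of the problem

The network has a set $V$ of $L$ nodes and obeys

$$w(t)=G(q,\theta)w(t)+Br(t),\qquad y(t)=Cw(t)+v(t).$$

The matrices $B$ and $C$ select the set $\mathcal B$ of excited nodes and the set $\mathcal C$ of measured nodes. We write $T=(I-G)^{-1}$. The module on the edge from $i$ to $j$ is

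$$G_{ji}(z)=\frac{b_1z^{n-1}+\dots+b_n}{z^n+a_1z^{n-1}+\dots+a_n},\qquad n=n_{ji}\ge 1.$$

The vector $\theta$ collects the $2n_{ji}$ real coefficients of all modules. It is *admissible* if the modules and $T$ are stable.

The excitation is a sum of $M$ sinusoids,

$$r(t)=\sum_{k=1}^M \operatorname{Re}\big(u_ke^{\mathrm i\omega_kt}\big),\qquad u_k\in\mathbb C^{|\mathcal B|},$$

with distinct $\omega_k\in(0,\pi)$. Entries of $u_k$ may vanish, so designs that use different frequencies at different nodes are included. The steady-state response consists of the vectors $y_k(\theta)=CT(e^{\mathrm i\omega_k},\theta)Bu_k$.

Let $J_k=\partial y_k/\partial\theta$. If $v$ is stationary Gaussian noise with a known positive definite spectrum $\Phi$, the asymptotic information matrix per sample is

$$\mathcal I=\tfrac12\sum_{k=1}^M\operatorname{Re}\big(J_k^*\Phi(\omega_k)^{-1}J_k\big).$$

Its kernel consists of the real vectors annihilated by all the $J_k$, and does not depend on $\Phi$. Nonsingularity of $\mathcal I$ means that the Cramér–Rao bound is finite, and it implies that the response determines $\theta$ locally. A property is *generic* if it holds for almost all admissible $\theta$, frequencies and amplitudes.

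**Standing assumptions.**

- The graph and the orders are known. The graph has no self-loops and no isolated nodes. It may contain cycles.
- Every module leaving an unmeasured node has order at least two.

The second assumption is not needed for the necessary conditions. Remark V.1 describes what holds without it.

## III. Motivating examples

Each sinusoid gives two real equations per sensor. A single module of order $n$ therefore needs $n$ sinusoids. In a network, counting equations can be very misleading.

Consider a path $0\to1\to\dots\to\ell$ of excited, unmeasured nodes. Let node $\ell$ feed $p$ measured sinks, with $\ell,p\ge2$ and all orders equal to $n$. Counting suggests $M\ge n+\ell n/p$. However, the $2\ell n$ parameters of the path act on the data only through $w_\ell$, which carries $2M$ real numbers. In addition, a common gain on the modules leaving $\ell$ has the same effect as a rescaling of $w_\ell$. Hence $2M\ge2\ell n+1$. Theorem V.1 shows that the minimum is exactly $\ell n+1$, however many sinks there are.

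Next take the three-node network of [1, Fig. 3], with modules $G_{12},G_{13},G_{21},G_{23},G_{32}$, all of order $n\ge2$, and with all nodes excited. Theorem V.1 gives the following trade-off between sensors and richness.

| Measured nodes | $\{1\}$ | $\{1,2\}$ | $\{1,2,3\}$ |
|---|---|---|---|
| Minimal $M$ | $5n$ | $\lceil 5n/2\rceil$ | $2n$ |

The first column does not contradict [1], where two sensors are required. Here the orders are known and uniqueness is local.

## IV. Basic results

**Notations and definitions.**

- $\mathcal H=V\setminus\mathcal C$ is the set of unmeasured nodes, and $p=|\mathcal C|$.
- $\chi_j=1$ if $j\in\mathcal H$, and $\chi_j=0$ otherwise.
- $N_i^+$ is the set of out-neighbors of $i$.
- $n_j=\sum_i n_{ji}$ is the total order of the modules entering $j$, and $n(R)=\sum_{j\in R}n_j$ for $R\subseteq V$.
- The *exit set* $\partial R$ consists of the nodes of $R$ that are measured or have an out-neighbor outside $R$.
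- $h(R)$ is the number of unmeasured nodes in $\partial R$.

Every path from $R$ to a sensor meets $\partial R$. We define

$$d(R)=2n(R)+h(R)-2M|\partial R|,\qquad \delta_M=\max_{R\subseteq V}d(R).$$

Since $d(\emptyset)=0$, we have $\delta_M\ge0$.

**Theorem IV.1.** *If some node is neither excited nor measured, or cannot be reached from $\mathcal B$, then $\mathcal I$ is singular for all parameters, frequencies and amplitudes.*

*Proof.* In the first case, multiply the modules entering the node by a constant and divide those leaving it by the same constant. This does not change $CTB$, as observed in [3]. In the second case, some edge starts at an unreachable node, and its module does not affect the data. ∎

**Theorem IV.2.** *For all parameters, frequencies and amplitudes, $\dim\ker\mathcal I\ge\delta_M$.*

*Proof:* see Appendix.

The term $h(R)$ counts the common gains encountered in the first example, one for each unmeasured exit node.

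## V. Cut-based results

Our main result is that these obstructions are the only ones.

**Theorem V.1.** *The information matrix is generically nonsingular if and only if*

*(i) every node is excited or measured;*

*(ii) every node can be reached from $\mathcal B$;*

*(iii) every $R\subseteq V$ satisfies $2n(R)+h(R)\le 2M|\partial R|$.*

*More precisely, under (i) and (ii) the generic rank of $\mathcal I$ is $2n(V)-\delta_M$. The number $\delta_M$ is obtained from one maximum flow computation on a graph with $O(L)$ vertices.*

*Proof:* see Appendix.

Suppose that (i) and (ii) hold and that every node has a path to a sensor. The minimal number of sinusoids is then

$$M^*=\max_{\emptyset\ne R\subseteq V}\left\lceil\frac{2n(R)+h(R)}{2|\partial R|}\right\rceil .\tag{1}$$

If some node has no path to a sensor, no $M$ suffices. Formula (1) does not involve $\mathcal B$, so additional actuators never reduce the required richness. It also gives $M^*\le n(V)+1$, so $M^*$ can be found by bisection in polynomial time.

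**Remark V.1.** Suppose that some modules leaving unmeasured nodes have order one. Under (i) and (ii), the generic nullity then lies between $\delta_M$ and the value of $\delta_M$ obtained by counting these modules as second order. In particular, (i)–(iii) remain necessary, and $2M^*$ sinusoids always suffice.

In a well-connected network, (1) reduces to counting.

**Corollary V.1.** *Assume (i) and (ii). Suppose that every measured node has an incoming edge, and that every set of at most $p$ nodes is joined to $\mathcal C$ by vertex-disjoint paths. Then*

$$M^*=\max\Big\{\lceil n(V)/p\rceil,\ \max_j\,(n_j+\chi_j)\Big\}.$$

*Proof.* The sets $R=V$ and $R=\{j\}$ give the lower bound. Let $M$ be the right-hand side.

If $|\partial R|<p$, then $R=\partial R$. Otherwise $|\partial R|+1$ disjoint paths from $R$ to $\mathcal C$ would all meet $\partial R$. Summing $2n_j+\chi_j\le2M$ over $R$ then gives (iii).

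If $|\partial R|\ge p$, we use $h(R)=|\partial R|-p+|\mathcal C\setminus R|$ and $n(R)\le n(V)-|\mathcal C\setminus R|$. They give $2n(R)+h(R)\le 2Mp+|\partial R|-p\le2M|\partial R|$. ∎

One more sinusoid turns the local statement into a global one.

**Theorem V.2.** *Suppose that (i)–(iii) hold for $M$, and apply $M+1$ sinusoids. Generically, every admissible $\theta'$ with the same steady-state response as $\theta$ satisfies*

$$CT(z,\theta')B=CT(z,\theta)B\quad\text{for all }z.$$

*Suppose further that all nodes are excited and that the out-neighbors of each node are joined to $\mathcal C$ by vertex-disjoint paths. Then $\theta'=\theta$, and the least number of sinusoids that generically determines $\theta$ uniquely is $M^*$ or $M^*+1$.*

*Proof:* see Appendix.

In the setting of [1], the $L$ arbitrarily rich signals can thus be replaced by $M^*+1$ sinusoids once the orders are known.

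## VI. Measurement-based results

We first fix the experiment and ask which modules it determines. A quantity is *locally identifiable* if its derivative vanishes on $\ker\mathcal I$. The function $d$ is supermodular by (4) below, so it has a smallest maximizer $R^*$. This set is obtained from the same maximum flow as $\delta_M$.

**Theorem VI.1.** *Under (i) and (ii), the following hold generically.*

*1) If $j\notin R^*$, the poles and zeros of $G_{ji}$ are locally identifiable. So is its gain, unless $i$ is an unmeasured node of $R^*$.*

*2) If $j\in R^*$ and $n_{ji}\ge3$, then $G_{ji}$ is not locally identifiable.*

*Proof:* see Appendix.

Conversely, fix $M$ and a set $\mathcal B$ satisfying (ii), and give each node a positive sensor cost. The unexcited nodes must be measured. We seek the cheapest additional sensors that make $\mathcal I$ generically nonsingular.

**Corollary VI.1.** *Let all orders be at least two. The problem is feasible exactly when $M\ge\max_jn_j$. In that case, repeatedly add the sensor with the largest decrease of $\delta_M$ per unit cost until $\delta_M=0$. This takes polynomial time, and its cost is at most $1+\ln(2M)$ times the optimum.*

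*Proof.* Feasibility is (iii) for $\mathcal C=V$. By Theorem V.1, $2n(V)-\delta_M$ is the rank of a real Jacobian to which each sensor contributes $2M$ rows. As a function of the added sensors it is therefore integer valued, nondecreasing and submodular, with increments at most $2M$. For such a function, the greedy algorithm reaches the maximum value at no more than $1+\frac12+\dots+\frac1{2M}$ times the optimal cost [14]. ∎

## VII. Conclusions

We have characterized the multisine experiments that can yield a nonsingular information matrix, for an arbitrary topology and arbitrary sets of excited and measured nodes. The required richness is the cut ratio (1), and one further sinusoid recovers the whole transfer matrix.

The results rely on known orders and concern the rank of the information matrix, not its conditioning. They do not use information about the modules that process noise may carry. Two questions remain open. The first is whether (1) stays exact when first-order modules leave unmeasured nodes. The second is the rank of $\mathcal I$ when some nodes are neither excited nor measured, in which case only part of $\theta$ can be recovered.

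## VIII. Appendix

### A. The sensitivity matrix

Put $N=2M$. For $k\le M$, let $z_k=e^{\mathrm i\omega_k}$, $z_{k+M}=1/z_k$ and $u_{k+M}=\bar u_k$. The nullity of $\mathcal I$ equals that of the complex Jacobian of

$$\Psi(\theta)=\big(CT(z_k,\theta)Bu_k\big)_{k=1}^N .$$

From now on we treat $\theta$, $z_1,\dots,z_M$ and $u_1,\dots,u_N$ as independent complex variables, keeping $z_{k+M}=1/z_k$. A nonzero rational function of these variables vanishes only on a null set of physical values. The generic rank is therefore unchanged.

Let $w_{ik}$ be the $i$th entry of $T(z_k)Bu_k$. A variation $\delta\theta$ lies in the kernel exactly when the induced variations $\delta w_{\cdot k}$ vanish on $\mathcal C$. The kernel is therefore isomorphic to the solution space of

$$(I-G(z_k))\,\delta w_{\cdot k}-\delta G(z_k)\,w_{\cdot k}=0,\qquad k=1,\dots,N,$$

in the unknowns $\delta\theta$ and $\delta w_{tk}$, $t\in\mathcal H$. Let $S$ be the matrix of this system. It has $2n(V)+N|\mathcal H|$ columns, and its rows are indexed by pairs $(j,k)$.

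We call the $N$ rows $(j,\cdot)$ *block $j$*, and write $e_{jk}$ for the unit vectors. For $x\in\mathbb C^N$, the vector $[x]_j$ equals $x$ on block $j$ and zero elsewhere. A function of $z$ stands for the vector of its values at the $z_k$. We put $w_i=(w_{ik})_k$, and products are entrywise.

Generically we may use the residues and poles in $G_{ji}=\sum_l c_l/(z-\lambda_l)$ as coordinates. After scaling, the columns of $S$ are

$$\varphi_{tk}=e_{tk}-\sum_{j\in N_t^+}G_{jt}(z_k)e_{jk}\qquad(t\in\mathcal H),$$

together with the two *pole columns*

$$\Big[\frac{w_i}{z-\lambda}\Big]_j,\qquad\Big[\frac{w_i}{(z-\lambda)^2}\Big]_j\tag{2}$$

for each pole $\lambda$ of each module $G_{ji}$. For $t\in\mathcal H$, the column space contains

$$[w_t]_t=\sum_kw_{tk}\varphi_{tk}+\sum_{j\in N_t^+}[w_tG_{jt}]_j.\tag{3}$$

**Proof of Theorem IV.2.** By semicontinuity of the rank, it suffices to treat generic points. Fix $R$ and consider the following directions in the space of unknowns:

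- the $2n(R)$ parameters of the modules entering $R$;
- the $N(|R|-|\partial R|)$ variables $\delta w_{tk}$ with $t\in R\setminus\partial R$;
- for each unmeasured $t\in\partial R$, the direction $\delta w_t=w_t$, $\delta G_{jt}=-G_{jt}$ for all $j$.

They are independent, because each direction of the last kind changes a module leaving $R$ that no other direction changes. They span a space $D_R$ of dimension $N|R|+d(R)$. By (3), $S$ maps $D_R$ into the $N|R|$ coordinates of the blocks in $R$. Hence $\dim(D_R\cap\ker S)\ge d(R)$. ∎

### B. Three lemmas

The converse is proved by degenerating $S$ until each column is supported at a single frequency. We repeatedly use that the generic rank is at least the rank at any specialization. It is also at least the rank of any limit of linear combinations of the columns.

A *free column in block $j$* has new independent variables as its entries in block $j$, and zeros elsewhere. The first lemma is the classical argument that secant varieties of curves have the expected dimension; see [12].

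**Lemma A.1.** *Suppose that a matrix contains the columns $[x/(z-\lambda)]_j$ and $[x/(z-\lambda)^2]_j$. Suppose that no entry of $x$ is identically zero, and that $\lambda$ occurs neither in $x$ nor in any other column. Replacing these columns by two free columns in block $j$ does not change the generic rank.*

*Proof.* Fix the other variables generically. Let $\Xi\subseteq\mathbb C^N$ be the annihilator of $\{a:[a]_j\text{ is in the span of the other columns}\}$. Two free columns raise the rank by $\min(2,\dim\Xi)$.

On the two given columns, $\xi\in\Xi$ takes the values $F_\xi(\lambda)$ and $F_\xi'(\lambda)$, where

$$F_\xi(\lambda)=\sum_k\frac{\xi_kx_k}{z_k-\lambda}.$$

The map $\xi\mapsto F_\xi$ is injective, and two linearly independent rational functions have a nonzero Wronskian. For generic $\lambda$, the given columns therefore also raise the rank by $\min(2,\dim\Xi)$. ∎

The second lemma distributes the columns of $S$ among the blocks. Put $s_j=2n_j+\chi_j$.

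**Lemma A.2.** *There are integers $f_{jt}\ge0$, for $t\in\mathcal H$ and $j\in N_t^+\cup\{t\}$, with the following properties, where $f_j=\sum_tf_{jt}$:*

*(a) $\sum_jf_{jt}\le N-1$ for each $t$;*

*(b) $\min(s_j,N)+f_j\le N$ for each $j$;*

*(c) $\sum_j\big(\min(s_j,N)+f_j\big)=2n(V)+N|\mathcal H|-\delta_M$;*

*(d) the bipartite graph joining node $t$ to block $j$ whenever $f_{jt}>0$ is a forest.*

*Proof.* Consider a transportation problem in which each block has capacity $N$. Block $j$ has a private supply $s_j$ that can go only to $j$. Each $t\in\mathcal H$ has a supply $N-1$ that can go to any block in $N_t^+\cup\{t\}$. The total supply is $2n(V)+N|\mathcal H|$.

By the max-flow min-cut theorem [15], a maximum integer flow leaves undelivered the maximum over $R$ of

$$\sum_{j\in R}(s_j-N)+(N-1)\,\big|\{t\in\mathcal H:N_t^+\cup\{t\}\subseteq R\}\big|=d(R).\tag{4}$$

The equality holds because the set in braces is $R\setminus\partial R$.

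By exchanging units within a block, we may assume that each private supply delivers $\min(s_j,N)$. Let $f$ be the rest of the flow. Then (a)–(c) hold. If the support of $f$ contains a cycle, add and subtract one unit alternately along it until an entry vanishes. This preserves all row and column sums. Repeating it gives (d). ∎

Fix such an $f$. Put $U_t=\{j\in N_t^+:f_{jt}>0\}$ and $m_j=|\{t:j\in U_t\}|$. The order assumption gives $2n_j\ge4m_j$. Together with (b), this yields

$$f_j\le N-4m_j-\chi_j\qquad\text{whenever }m_j\ge1.\tag{5}$$

For $M\ge3$, split $\{1,\dots,N\}$ into two sets $K_1,K_2$, each a union of pairs $\{k,k+M\}$. Give them sizes $N_2=2\lceil M/4\rceil$ and $N_1=N-N_2$. Then $N_1\ge4$, $N_2\ge2$, and

$$\beta:=\frac{N_2}{N-1}\in\Big[\frac14,\frac12\Big].$$

The third lemma assigns individual rows to the unmeasured nodes.

**Lemma A.3.** *Let $M\ge3$. The nodes $t\in\mathcal H$ can be given pairwise disjoint sets of rows as follows. Node $t$ holds $2+f_{jt}$ rows in each block $j\in U_t$, holds $1+f_{tt}$ rows in block $t$, and holds no others. Moreover, each $t$ is of one of two types, with indices $k_1,\dots,k_4$ depending on $t$.*

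*Type 1. For two indices $k_1,k_2\in K_1$, it holds $(j,k_1)$ and $(j,k_2)$ for all $j\in U_t\cup\{t\}$. It holds at most one row at every other index.*

*Type 2. For distinct $k_1,k_2,k_3\in K_1$ and some $k_4\in K_2$, it holds $(j,k_1)$ and $(j,k_2)$ for all $j\in U_t$, as well as $(t,k_4)$. Apart from these, it holds at most two rows at $k_3$ and at most one row at each index other than $k_1,k_2,k_3$. It holds no row $(t,k)$ with $k\in K_1$.*

*Proof. Splitting the flow.* Add a dummy block $*$ with $f_{*t}=N-1-\sum_jf_{jt}$. By integrality of network flows [15], the matrix $\beta f$ can be rounded to an integer matrix $g$ so that every entry, row sum and column sum is rounded up or down. Put $a=f-g\ge0$. Including the dummy block, each column of $g$ sums to $N_2$ and each column of $a$ sums to $N_1-1$.

Write $g_j$ and $a_j$ for the row sums. If $m_j\ge1$, then (5) gives

$$\beta f_j\le N_2-\tfrac14(4m_j-1+\chi_j)\le N_2-\chi_j,$$

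$$(1-\beta)f_j\le N_1-1-\tfrac12(4m_j-1+\chi_j)\le N_1-2m_j-\chi_j.$$

The final bounds are integers, so

$$g_j+\chi_j\le N_2,\qquad a_j+2m_j+\chi_j\le N_1.\tag{6}$$

Declare $t$ to be of type 1 if $a_{tt}\ge1$, and of type 2 otherwise. In $K_1$, node $t$ will receive $2+a_{jt}$ rows of each block $j\in U_t$. If it is of type 1, it also receives $1+a_{tt}$ rows of block $t$. In $K_2$, it will receive $g_{jt}$ rows of each block $j\in U_t\cup\{t\}$. If it is of type 2, it receives one further row of block $t$.

These demands fit in every block. For $m_j\ge1$ this is (6). If $m_j=0$, only node $j$ can use block $j$.

- For type 1, we have $1+a_{jj}\le N_1$ and $g_{jj}\le N_2$.
- For type 2, $f_{jj}=g_{jj}\le\lceil f_{jj}/2\rceil$ forces $g_{jj}\le1$, so $g_{jj}+1\le N_2$.

*Patterns for one node.* In $K_2$, give $t$ disjoint index sets of sizes $g_{jt}$. In $K_1$, first give it two common indices $k_1,k_2$ in all the blocks it uses there.

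For type 1, or for type 2 with $a_{*t}\ge1$, at most $N_1-2$ rows remain to be assigned. We give them distinct indices.

Otherwise exactly $N_1-1$ rows remain. Since $a_{jt}\le N_1-2$ by (6), they lie in at least two blocks. Give a common index $k_3$ to two of them in different blocks, and distinct indices to the rest.

*Making the patterns disjoint.* Treat $K_1$ and $K_2$ separately. A node's pattern may be moved by any permutation of the index set. Root each tree of the forest in (d) at a block, and work away from the root.

On reaching a block, only its parent node, if there is one, has been placed. Choose disjoint unused index sets of the required sizes for its child nodes. Then permute each child's pattern so that it occupies the chosen set in this block. Since the graph is a forest, no node is placed twice.

Finally, give each node $t$ of type 2 an unused row $(t,k_4)$ with $k_4\in K_2$. ∎

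### C. Proof of Theorem V.1

Theorems IV.1 and IV.2 give necessity, and (4) gives the flow computation. Assume (i) and (ii). It remains to prove that the generic rank of $S$ is at least the number in Lemma A.2(c).

**Step 1: modules leaving measured nodes.** Use the signals $w_i$, $i\in\mathcal B$, as independent variables in place of the inputs. The other signals are determined by $w_j=\sum_iG_{ji}w_i$ for $j\notin\mathcal B$. By (i), the signals of all unmeasured nodes are among the independent variables.

By (ii), we can choose one *feeding edge* into each unexcited node so that these edges form trees rooted in $\mathcal B$. In the modules leaving measured nodes, set every residue to zero, except one residue on each feeding edge. The columns (2) remain defined. The equations for the unexcited nodes become triangular. No $w_{ik}$ is identically zero, as one sees by keeping only the feeding edges.

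A pole whose residue is zero now occurs only in its own two columns. By Lemma A.1, we replace them by free columns.

The remaining poles of this step lie on feeding edges. Each occurs only in its own columns and in the columns of deeper feeding edges of this step. We can therefore apply Lemma A.1 to them in order of decreasing depth. All modules leaving measured nodes are now represented by free columns.

**Step 2: modules leaving unmeasured nodes.** Set all their residues to zero, except one residue $c_{jt}$, with pole $\lambda_{jt}$, for each $t\in\mathcal H$ and $j\in U_t$. Apply Lemma A.1 to the poles with zero residue.

Block $j$ now has $2n_j-2m_j$ free columns. The other columns form one group for each $t\in\mathcal H$:

$$\varphi_{tk}=e_{tk}-\sum_{j\in U_t}\frac{c_{jt}}{z_k-\lambda_{jt}}e_{jk},\qquad\Big[\frac{w_t}{z-\lambda_{jt}}\Big]_j,\quad\Big[\frac{w_t}{(z-\lambda_{jt})^2}\Big]_j\quad(j\in U_t).$$

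The span of the group contains $[w_t]_t$ by (3). The variables $w_t$, $c_{jt}$ and $\lambda_{jt}$ occur only in group $t$, so we may specialize them separately for each $t$.

If $M\le2$, then (5) forces every $U_t$ to be empty. The $\varphi_{tk}$ then span the unmeasured blocks. The free columns give rank $\min(s_j,N)$ in each measured block, where $f_j=0$. This proves the bound. From now on let $M\ge3$, and use the rows of Lemma A.3.

**Step 3: degeneration.** For $k\in K_2$, fix distinct $z_k\notin\{0,1\}$ with $z_{k+M}=1/z_k$. For $k\in K_1$, put $z_k=\exp(\varepsilon\zeta_k)$, with distinct $\zeta_k$ satisfying $\zeta_{k+M}=-\zeta_k$. We let $\varepsilon\to0^+$ and keep the $c_{jt}$ as variables.

*Node $t$ of type 1.* Put $\lambda_{jt}=0$. Let $w_t$ equal $1$ at $k_1,k_2$ and $0$ elsewhere. For each small $\varepsilon>0$, the pole columns span $e_{jk_1}$ and $e_{jk_2}$ for all $j\in U_t$. The columns $\varphi_{tk_1},\varphi_{tk_2}$ then yield $e_{tk_1},e_{tk_2}$.

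Every other $\varphi_{tk}$ has a limit. Its entry in row $(t,k)$ is $1$, and its entry in row $(j,k)$, $j\in U_t$, is a nonzero constant times $c_{jt}$.

*Node $t$ of type 2.* Put $\lambda_{jt}=1+\varepsilon\alpha_j$, where the $\alpha_j$ are distinct and differ from all $\zeta_k$. Let $x$ equal $1,1,\eta$ at $k_1,k_2,k_3$ and $0$ elsewhere, where $\eta\neq0$. Let $w_t$ agree with $x$, except that $w_{tk_4}=\varepsilon^{-1/2}$. As $\varepsilon\to0$,

$$\varepsilon^{1/2}[w_t]_t\to e_{tk_4},\qquad \varepsilon^{\kappa}\Big[\frac{w_t}{(z-\lambda_{jt})^{\kappa}}\Big]_j\to\Big[\frac{x}{(\zeta-\alpha_j)^{\kappa}}\Big]_j\quad(\kappa=1,2),$$

$$-\varepsilon\varphi_{tk}\to\psi_{tk}:=\sum_{j\in U_t}\frac{c_{jt}}{\zeta_k-\alpha_j}e_{jk}\qquad(k\in K_1).$$

For $k\in K_2$, the limit of $\varphi_{tk}$ has the same form as for type 1.

The limit span contains one more useful vector. For each $j$,

$$\frac{(\zeta-\zeta_{k_1})(\zeta-\zeta_{k_2})}{(\zeta-\alpha_j)^2}-\frac{\zeta}{\zeta-\alpha_j}$$

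is a linear combination of $(\zeta-\alpha_j)^{-1}$ and $(\zeta-\alpha_j)^{-2}$. Multiply this function by $c_{jt}x$, place it in block $j$, and sum over $j\in U_t$. The result is a combination of the limiting pole columns.

The terms containing $\zeta/(\zeta-\alpha_j)$ add up to $\sum_kx_k\zeta_k\psi_{tk}$, which is also in the span. The other terms are supported at $k_3$. Hence the span contains

$$\psi'_t=\sum_{j\in U_t}\frac{c_{jt}}{(\zeta_{k_3}-\alpha_j)^2}e_{jk_3}.$$

Append $\psi'_t$, and then let $\eta\to0$. The pole columns now span $e_{jk_1}$ and $e_{jk_2}$ for all $j\in U_t$. Since the $\alpha_j$ are distinct, the minor of $(\psi_{tk_3},\psi_t')$ on any two rows $j,j'\in U_t$ is a nonzero constant times $c_{jt}c_{j't}$.

**Step 4: a nonzero minor.** The groups hold $2m_j+\chi_j+f_j$ rows of block $j$. Specialize $\min(s_j,N)-2m_j-\chi_j$ of its free columns to unit vectors on other rows. There are enough free columns, and (b) ensures that there are enough rows. The total number of selected rows is now the number in (c).

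We choose one column for each selected row. We use a unit vector for the rows covered by free columns, for the rows of each group at its indices $k_1,k_2$, and for the rows $(t,k_4)$. For any other single row that $t$ holds at index $k$, we use the rescaled limit of $\varphi_{tk}$. For two rows held at $k_3$, we use $\psi_{tk_3}$ and $\psi'_t$.

Each chosen column is supported at one index $k$, so the resulting square matrix is block diagonal. Fix $k$ and delete the unit columns and their rows. Expand the remaining determinant by groups of columns.

A term in which group $t$ uses row $(j,k)$, $j\neq t$, contains the factor $c_{jt}$. This variable occurs in no other row and no other group. The monomial in the $c_{jt}$ therefore determines which rows each group uses.

The assignment of Lemma A.3 thus contributes a monomial that no other term can cancel. Its coefficient is a product of the nonzero entries and $2\times2$ minors found in Step 3. Every diagonal block therefore has a nonzero polynomial as its determinant, and so does the whole matrix.

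This proves the rank bound. Since $S$ has $2n(V)+N|\mathcal H|$ columns, its generic nullity is at most $\delta_M$. Theorem IV.2 gives equality. ∎

**Proof of Remark V.1.** For each first-order module leaving an unmeasured node, append two free columns in the block that it enters. Appending columns cannot decrease the nullity. After Step 2, the matrix is the one obtained when these modules have order two, and the same proof applies. Finally, the change of orders at most doubles $n(R)$. ∎

### D. Proof of Theorem V.2

The idea of separating a small set of candidates by further generic experiments is familiar from [13].

Fix generic values of the first $M$ frequencies and amplitudes. Consider $\Psi$ on the complex parameters at which the modules are finite and $I-G(z_k)$ is invertible for all $k$. This domain contains every admissible parameter.

By Theorem V.1, the differential of $\Psi$ is injective outside a proper algebraic subset $Z$. Every positive-dimensional component of a fiber lies in $Z$. The closure of $\Psi(Z)$ has smaller dimension than the image of $\Psi$. Hence the fiber through almost every admissible $\theta$ is finite.

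Let $\theta'$ be an admissible point of this fiber whose transfer matrix differs from that of $\theta$. The equation

$$C\big(T(e^{\mathrm i\omega},\theta')-T(e^{\mathrm i\omega},\theta)\big)Bu=0$$

holds only on a null set of pairs $(\omega,u)$. Almost every additional sinusoid therefore excludes all such $\theta'$. Fubini's theorem gives the first claim.

Under the path condition, the submatrix of $T$ with rows $\mathcal C$ and columns $N_i^+$ has full column rank for generic module values [1]. At a fixed $z$, the module values vary freely with $\theta$. The submatrix thus has full column rank as a rational matrix for almost all $\theta$.

When $B=I$, equality of the transfer matrices gives $CT(\theta)\big(G(\theta')-G(\theta)\big)=0$. Column by column, this implies $G(\theta')=G(\theta)$. Generic numerators and denominators are coprime, so $\theta'=\theta$.

With fewer than $M^*$ sinusoids, $\mathcal I$ is singular everywhere. By the constant rank theorem, almost every $\theta$ then lies on a curve of parameters with the same response. ∎

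### E. Proof of Theorem VI.1

1) The proof of Theorem IV.2 gives $\dim(D_{R^*}\cap\ker S)\ge\delta_M$. By Theorem V.1, generically $\ker S\subseteq D_{R^*}$. If $j\notin R^*$, a direction in $D_{R^*}$ can change $G_{ji}$ only through its gain, and only if $i$ is an unmeasured node of $R^*$.

2) Delete from $S$ the two columns of one pole of $G_{ji}$. When the corresponding residue is set to zero, what remains is the sensitivity matrix of the network with $n_{ji}$ reduced by one. This network still satisfies the standing assumptions.

Every maximizer of $d$ contains $j$, so the reduction strictly decreases $\delta_M$. By Theorem V.1 and semicontinuity, the matrix with the two columns deleted has generic nullity less than $\delta_M$. Some vector of $\ker S$ therefore changes this pole or its residue. ∎
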